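\documentclass[12pt]{article}
\usepackage{theorem,amsfonts,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{definition}[lemma]{Definition}}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\,{\rm d}}
\newcommand{\bd}{\partial\Omega}

\begin{document}
\title{HOLOMORPHY OF NEUMANN HEAT SEMIGROUPS ON $L^1$ FOR IRREGULAR REGIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first show that the Neumann heat semigroup of a bounded region is holomorphic on $L^1$ if the mean exit time from each open subset is at most a constant divided by the bottom of its spectrum. In every dimension this condition is equivalent to uniform holomorphy under magnetic perturbations. Our main theorem is a necessary and sufficient condition of the same kind for the unperturbed semigroup, valid for every bounded simply connected plane region. We then bound the time derivative of the semigroup in terms of the modulus of continuity of the boundary. Examples show that the bound is sharp, and that holomorphy can fail for every modulus weaker than the Lipschitz one.
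\end{abstract}

\section{Introduction}

Under Dirichlet boundary conditions the heat semigroup of a Euclidean region is always holomorphic on $L^1$ \cite{AB,O}. Under Neumann conditions it is always holomorphic on $L^p$ for $1<p<\infty$, with angle at least $\arccos|1-2/p|$ \cite{LP}, but at $p=1$ the answer depends on the region. What is at stake is the basic parabolic estimate
\[
\|\partial_tu(t)\|_1\leq Ct^{-1}\|u(0)\|_1,\qquad 0<t\leq1,
\]
or, by duality, the same estimate in the supremum norm.

The standard route to this estimate is through pointwise bounds on the heat kernel. Ouhabaz \cite{O} proved that a Gaussian upper bound suffices, which covers regions with the extension property and in particular Lipschitz regions. For developments of this method, including spaces with the doubling property, see \cite{AE,CKO,D2,DR}. On the negative side Kunstmann \cite{K} used infinite horns to construct plane regions whose $L^p$ spectrum is as large as the Markov property allows, and this rules out holomorphy on $L^1$. Recent examples for operators with unbounded coefficients are given in \cite{X}.

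These results leave two questions, and we know of no earlier answer to either. The first is to find a condition on the region which is both necessary and sufficient. The second is whether holomorphy holds for bounded regions with H\"older continuous boundary. Such regions need not have Gaussian bounds. However, they have a Sobolev embedding, so their spectrum is real and independent of $p$ \cite{BD,D}, and there is no spectral obstruction.

In section \ref{sect:exit} we introduce a condition which compares exit times with the bottom of the spectrum. Theorem \ref{thm:general} shows that it implies holomorphy, with no assumption on the kernel, and that it is necessary if one asks for holomorphy uniformly over all magnetic fields. In section \ref{sect:plane} we remove the magnetic fields for simply connected plane regions. This gives Theorem \ref{thm:plane}, which answers the first question for all bounded regions of that type. For other regions we prove necessity only in the magnetic form.

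In section \ref{sect:modulus} we use a log--Sobolev inequality to bound the time derivative for regions with a given modulus of continuity. In the H\"older case the loss is at most a factor $(\log 1/t)^{1/2}$. Section \ref{sect:examples} contains two examples. The first is a comb, which satisfies our condition although its resolvent need not be compact. The second shows that the loss really occurs, so that the answer to the second question is negative; see Theorem \ref{thm:horn} and Corollary \ref{cor:lip}.

\section{Holomorphy and Exit Times}\label{sect:exit}

Throughout, $\Omega$ is a bounded connected open subset of $\R^N$ with $N\geq2$, and $d(x)$ is the distance from $x$ to $\bd$. We write
\[
W=W^{1,2}(\Omega),\qquad Q(f,g)=\int_\Omega\nabla f\cdot\nabla\bar g,\qquad Q(f)=Q(f,f).
\]
The Neumann Laplacian $H$ is the operator associated with $Q$ on $W$. For a real vector field $a$ put $\nabla_a=\nabla-ia$. If $a\in C_c^\infty(\Omega;\R^N)$, let $H_a$ be the operator associated with the form $\int|\nabla_af|^2$ on $W$.

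The diamagnetic inequality $|e^{-H_at}f|\leq e^{-Ht}|f|$ holds on any open set \cite{HS}, so all these semigroups are contractive on $L^1$ and $L^\infty$. Define
\[
K(a)=\sup_{s\in\R}|s|\,\|(H_a+1+is)^{-1}\|_{\infty\to\infty},\qquad
D(t)=\|tHe^{-Ht}\|_{1\to1}.
\]
By duality, $L^1$ and $L^\infty$ may be interchanged in either definition. The semigroup $e^{-H_at}$ is holomorphic on $L^1$ if and only if $K(a)<\infty$. For $a=0$ this is also equivalent to the boundedness of $D(t)$ as $t\to0$; see \cite[Section 3.7]{ABHN}.

\begin{definition}
Let $U\subset\Omega$ be open and non-empty. Let $V(U)$ be the closure in $W$ of the functions which vanish outside some subset of $U$ that is closed in $\Omega$. For $g\in L^2(U)$ let $G_Ug\in V(U)$ be the solution of
\[
Q(G_Ug,\phi)+\langle G_Ug,\phi\rangle=\langle g,\phi\rangle,\qquad\phi\in V(U).
\]
We put
\[
\lambda(U)=\inf_{0\ne\phi\in V(U)}\frac{Q(\phi)+\|\phi\|_2^2}{\|\phi\|_2^2},\qquad
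T(U)=\|G_U1\|_\infty,
\]
and $\tau(\Omega)=\sup_U\lambda(U)T(U)$.
\end{definition}

Thus we impose Dirichlet conditions on $\Omega\cap\partial U$ and Neumann conditions on the rest of $\partial U$. The function $G_U1$ is the mean exit time from $U$ of the reflecting diffusion killed at unit rate, although we shall use no probability. Since $Q$ is a Dirichlet form on $V(U)$, the operator $G_U$ preserves positivity, and
\[
\lambda(U)^{-1}\leq T(U)\leq1.
\]

For pure Dirichlet conditions, upper bounds on $\lambda T$ are known as torsion inequalities \cite{BC,V}. A similar product decides the cutoff phenomenon for Markov chains on trees \cite{BHP}.

\begin{theorem}\label{thm:general}
For any bounded region the following are equivalent.
\begin{enumerate}
\item $\tau(\Omega)<\infty$.
\item The semigroups $e^{-H_at}$ are holomorphic on $L^1(\Omega)$ uniformly in $a$, in the sense that $K^*:=\sup_aK(a)<\infty$.
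\end{enumerate}
More precisely,
\begin{align}\label{eqn:main}
K^*\leq384\,\tau(\Omega),\qquad\tau(\Omega)\leq4+10^4(K^*)^2.
\end{align}
In particular, if $\tau(\Omega)<\infty$ then $e^{-Ht}$ is holomorphic on $L^1(\Omega)$.
\end{theorem}

\begin{remark}
An upper bound on the kernel of $e^{-Ht}$ is inherited by all the magnetic kernels. So whenever such a bound and self-adjointness yield a resolvent estimate, as in \cite{O}, the region satisfies $\tau(\Omega)<\infty$.
\end{remark}

\subsection{The Resolvent Estimate}

Complex conjugation changes the signs of $s$ and $a$, so we need only consider $s>0$. We shall bound $1/\ep$ whenever
\begin{align}\label{eqn:setup}
u=(H_a+1+is)^{-1}f,\qquad\|u\|_\infty=1,\qquad\|f\|_\infty=\ep s.
\end{align}
By interior regularity $u\in C^1(\Omega)$. Put $\rho=|u|^2$. The next lemma says that if $\ep$ is small, then the set where $\rho$ is large has a large value of $\lambda T$.

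\begin{lemma}\label{lem:level}
Assume (\ref{eqn:setup}) with $\ep\leq1/4$, and let $U\subset\Omega$ be open.
\begin{enumerate}
\item Let $0<\eta<1$. If $U$ contains a component $U_0$ of $\{\rho>1-\eta\}$ with $\sup_{U_0}\rho\geq1-\eta/2$, then $T(U)\geq\eta/(4\ep s)$.
\item If $\rho\geq1/2$ on $U$, then $\lambda(U)\geq s/48$.
\end{enumerate}
\end{lemma}

\Proof Test the equation with $\phi u$, where $\phi\in W$ is real and bounded. The real and imaginary parts are
\begin{align}
\int\Big(\phi|\nabla_au|^2+\tfrac12\nabla\rho\cdot\nabla\phi+\phi\rho\Big)&={\rm Re}\int f\bar u\phi,\label{eqn:re}\\
\int\Big({\rm Im}(\bar u\nabla_au)\cdot\nabla\phi+s\phi\rho\Big)&={\rm Im}\int f\bar u\phi.\label{eqn:im}
\end{align}
For $\phi\geq0$ the first of these gives
\begin{align}\label{eqn:sub}
Q(\rho,\phi)+2\int\rho\phi\leq2\ep s\int\phi.
\end{align}

Let $g=(\rho-1+\eta)1_{U_0}$. It lies in $V(U)$, being the limit of $(g-\delta)_+$ as $\delta\to0$. Put $w=G_U1$ and $\phi=(g-2\ep sw)_+\in V(U)$. Where $\phi>0$ we have $\nabla g=\nabla\rho$ and $g\leq\rho$. Hence
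\[
Q(g,\phi)+\langle g,\phi\rangle\leq2\ep s\int\phi=2\ep s\big(Q(w,\phi)+\langle w,\phi\rangle\big).
\]
This says that $Q(\phi)+\|\phi\|_2^2\leq0$, so $g\leq2\ep sw$. Since $\sup g\geq\eta/2$, the first statement follows.

Now let $\psi\in V(U)$ be real and bounded, and write
\[
X=\|\psi\nabla_au\|_2,\qquad Y=\|\nabla\psi\|_2,\qquad Z=\|\psi\|_2.
\]
We take $\phi=\psi^2$. Since $|\nabla\rho|\leq2|\nabla_au|$, equation (\ref{eqn:re}) gives $X^2\leq2XY+\ep sZ^2$, and so $X\leq2Y+\frac12s^{1/2}Z$. Equation (\ref{eqn:im}) gives $\frac12sZ^2\leq2XY+\ep sZ^2$. Therefore
\[
\tfrac14sZ^2\leq4Y^2+s^{1/2}YZ\leq6Y^2+\tfrac18sZ^2.
\]
The second statement follows, because bounded functions are dense in $V(U)$.

\medskip
To prove the first inequality in (\ref{eqn:main}) we may assume that $\ep\leq1/4$, since $\tau(\Omega)\geq1$. Take $\eta=1/2$ and $U=U_0$ in the lemma. Then $\lambda(U)T(U)\geq1/(384\ep)$, as required.

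\subsection{The Converse}

We need two elementary properties of $V(U)$.

\begin{lemma}\label{lem:basic}
Let $h\in W^{1,2}(U)$ be bounded.
\begin{enumerate}
\item If $\phi\in V(U)$ is bounded, then $h\phi$, extended by zero, lies in $V(U)$.
\item If $h\geq0$ and $m=G_U\nu$ with $0\leq\nu\in L^\infty(U)$, then $\int_U\nabla h\cdot\nabla m\leq\int_U\nu h$.
\end{enumerate}
\end{lemma}

\Proof Approximate $\phi$ in $W$ by functions supported in subsets of $U$ that are closed in $\Omega$, and truncate these at the level $\|\phi\|_\infty$. Their products with $h$ lie in $V(U)$, are bounded in $W$ and converge to $h\phi$ in $L^2$. This proves the first statement.

For the second, test the equation for $m$ with $h\theta_k$, where $\theta_k=\min(km,1)$. Discarding two non-negative terms gives $\int\theta_k\nabla h\cdot\nabla m\leq\int\nu h$. Let $k\to\infty$, and recall that $\nabla m=0$ almost everywhere on $\{m=0\}$.

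\medskip
Fix $U$ and write $\lambda=\lambda(U)$ and $T=T(U)$. If $\lambda<4$ then $\lambda T<4$, so we assume that $\lambda\geq4$. Choose a bounded $\nu\geq0$ with $\int\nu=1$ which vanishes outside $\{G_U1\geq T/2\}$, and put $m=G_U\nu$. Then $m$ is bounded, and the symmetry of $G_U$ gives
\[
T/2\leq\int m\leq T.
\]
Applying Lemma \ref{lem:basic} to $\|h\|_\infty+{\rm Re}(e^{i\theta}h)$ for all real $\theta$, we obtain
\begin{align}\label{eqn:measure}
\Big|\int_U\nabla h\cdot\nabla m\Big|\leq2\|h\|_\infty
\end{align}
for every bounded $h\in W^{1,2}(U)$.

We now construct a vector potential of constant divergence which is small on average. In the plane it can be chosen to have no curl. That part of the proof is a variant of the weighted $\bar\partial$ estimate of Carleman and H\"ormander \cite{H}.

\begin{lemma}\label{lem:field}
Let $s=(\lambda/6T)^{1/2}$. There exists a real vector field $a\in L^2(U)$ such that $\int|a|^2m\leq1$ and
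\begin{align}\label{eqn:div}
\int a\cdot\nabla\phi=s\int\phi
\end{align}
for all bounded $\phi\in V(U)$. If $N=2$, then $a$ can be chosen with ${\rm curl}\,a=0$ in $U$.
\end{lemma}

\Proof Put $\mu=m+T/|\Omega|$ and $q=\nabla\mu/(2\mu)$, so that $\int_U\mu\leq2T$. If $\alpha\in V(U)$ is real and bounded, then
\[
\int\big(2q\cdot\nabla(\alpha^2)-4|q|^2\alpha^2\big)=Q(m,\alpha^2/\mu)=\int(\nu-m)\frac{\alpha^2}{\mu}\geq-\int\alpha^2.
\]
Consequently
\begin{align}\label{eqn:ground}
\int|\nabla\alpha+\alpha q|^2\geq\int\big(|\nabla\alpha|^2+3|q|^2\alpha^2-\tfrac12\alpha^2\big).
\end{align}

Suppose that $N=2$, and let $\perp$ denote rotation through a right angle. Let $\phi\in V(U)$ be real and bounded, and let $\psi\in C_c^\infty(U)$ be real. Put $\alpha=\mu^{-1/2}\phi$ and $\beta=\mu^{-1/2}\psi$. Then
\begin{align*}
\mu^{-1}|\nabla\phi+\nabla^\perp\psi|^2={}&|\nabla\alpha+\alpha q|^2+|\nabla\beta+\beta q|^2+2\nabla\alpha\cdot\nabla^\perp\beta\\
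&+2\beta\,\nabla\alpha\cdot q^\perp+2\alpha\,q\cdot\nabla^\perp\beta.
\end{align*}
The third term has integral zero because $\beta$ has compact support. The sum of the last two is at most
\[
3|q|^2(\alpha^2+\beta^2)+\tfrac13\big(|\nabla\alpha|^2+|\nabla\beta|^2\big)
\]
in absolute value. Using (\ref{eqn:ground}) for $\alpha$ and $\beta$, and then $\lambda\geq4$, we get
\[
\int\frac{|\nabla\phi+\nabla^\perp\psi|^2}{\mu}\geq\Big(\frac23(\lambda-1)-\frac12\Big)\int(\alpha^2+\beta^2)\geq\frac\lambda3\int\frac{\phi^2}{\mu}.
\]
By the Schwarz inequality,
\[
\Big(\int\phi\Big)^2\leq\frac{6T}{\lambda}\int\frac{|\nabla\phi+\nabla^\perp\psi|^2}{\mu}.
\]
Thus $\nabla\phi+\nabla^\perp\psi\mapsto s\int\phi$ is a well defined functional of norm at most one on a subspace of $L^2(U,\mu^{-1}{\rm d}x;\R^2)$. It is therefore given by integration against a field $a$ with $\int|a|^2\mu\leq1$, and $a\in L^2(U)$ because $\mu$ is bounded below. Taking $\psi=0$ gives (\ref{eqn:div}), and taking $\phi=0$ gives ${\rm curl}\,a=0$.

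For $N>2$ we use the same argument with $\psi$ omitted.

\begin{lemma}\label{lem:lower}
Let $a$ and $s$ be as in Lemma \ref{lem:field}. Suppose that $u\in W^{1,2}(U)$ is bounded and that
\begin{align}\label{eqn:weak}
\int\nabla_au\cdot\overline{\nabla_a\phi}+(1+is)\int u\bar\phi=\int\bar\phi
\end{align}
for all bounded $\phi\in V(U)$. Then $\|u\|_\infty\geq T/40$.
\end{lemma}

\Proof Write $M=\|u\|_\infty$. Taking $\phi=um$ and using (\ref{eqn:measure}) for $|u|^2$, we find from the real part that
\[
\int m|\nabla_au|^2\leq M^2+MT.
\]
Next take $\phi=m$. By (\ref{eqn:div}) applied to $um$,
\[
\int u\,a\cdot\nabla m=s\int um-\int m\,a\cdot\nabla u.
\]
The terms containing $s$ therefore cancel, and we are left with
\[
\int m=\int\nabla u\cdot\nabla m+2i\int m\,a\cdot\nabla_au-\int m|a|^2u+\int um.
\]
Since $T\leq1$, it follows that
\[
T/2\leq4M+2(M^2+MT)^{1/2}\leq10M+T/4,
\]
which is the assertion.

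\medskip
We can now complete the proof of Theorem \ref{thm:general}. Choose real fields $a_k\in C_c^\infty(U)$ converging to $a$ in $L^2$, and put $u_k=(H_{a_k}+1+is)^{-1}1$. Then $\|u_k\|_\infty\leq\min(1,K^*/s)$ and $\|\nabla_{a_k}u_k\|_2^2\leq|\Omega|$, so the sequence is bounded in $W$. A subsequence converges weakly in $W$ and almost everywhere to some $u$. Along it $a_ku_k\to au$ in $L^2$, so $u$ satisfies (\ref{eqn:weak}). Lemma \ref{lem:lower} gives $sT/40\leq K^*$, that is $\lambda T\leq9600(K^*)^2$.

\section{Simply Connected Plane Regions}\label{sect:plane}

For $\Omega\subset\R^2$ let $\tau_0(\Omega)$ be the supremum of $\lambda(U)T(U)$ over the simply connected regions $U\subset\Omega$. Our main result requires no regularity of the boundary.

\begin{theorem}\label{thm:plane}
Let $\Omega$ be a bounded simply connected plane region. Then $e^{-Ht}$ is holomorphic on $L^1(\Omega)$ if and only if $\tau_0(\Omega)<\infty$. There is an absolute constant $C$ such that
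\[
K(0)\leq C\tau_0(\Omega),\qquad\tau_0(\Omega)\leq4+10^4K(0)^2.
\]
\end{theorem}

The sets in Lemma \ref{lem:level} may have holes. The following length--area argument allows us to fill them.

\begin{lemma}\label{lem:path}
There are absolute constants $0<\ep_0\leq\eta_0\leq1/4$ with the following property. Let $\Omega$ be as in the theorem, and assume (\ref{eqn:setup}) with $a=0$, $s\geq1$ and $\ep\leq\ep_0$. Then every $y\in\Omega$ with $\rho(y)\leq1/2$ can be joined to $\bd$ by a path which does not meet $\{\rho>1-\eta_0\}$.
\end{lemma}

\Proof All constants in this proof are absolute. We first claim that there exists $\eta_1\in(0,1/2]$ such that, if $\ep\leq\eta_1$,
\begin{align}\label{eqn:thick}
\rho(x)\leq1-\eta_1\qquad\text{whenever }d(x)\geq s^{-1/2}.
\end{align}
If not, rescaling gives functions $u_k$ on the unit disc and numbers $\kappa_k\in[0,1]$ with
\[
|u_k|\leq1,\qquad|u_k(0)|\to1,\qquad\|\Delta u_k-(\kappa_k+i)u_k\|_\infty\to0.
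\]
By interior gradient estimates a subsequence converges locally uniformly to a solution of $\Delta v=(\kappa+i)v$ with $\kappa\geq0$ and $|v|\leq|v(0)|=1$. Since $\Delta|v|^2=2|\nabla v|^2+2\kappa|v|^2$, the maximum principle shows that $|v|$, and then $v$, is constant. This contradicts the equation and proves (\ref{eqn:thick}).

Put $h=1+\ep-\rho\geq\ep$. By (\ref{eqn:sub}) we have $Q(h,\phi)\geq-2s\int h\phi$ for bounded $\phi\geq0$ in $W$. Taking $\phi=\chi^2/h$ with $\chi\in C_c^\infty(\R^2)$ real, we obtain
\begin{align}\label{eqn:logh}
\int_\Omega\chi^2|\nabla\log h|^2\leq4\int_{\R^2}\big(|\nabla\chi|^2+s\chi^2\big).
\end{align}

Move from $y$ along a segment towards a nearest boundary point $\xi$, and stop at the first point $z$ with $\delta:=d(z)\leq s^{-1/2}$. Possibly $z=y$. By (\ref{eqn:thick}) we have $h\geq\eta_1$ on $[y,z]$. Since $|\Delta u|\leq2s\leq2\delta^{-2}$, the interior gradient estimate gives $c\in(0,1/2)$ such that $h\geq\eta_1/2$ on $B(z,c\delta)$.

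For $|r-\delta|<c\delta$ the circle $\Gamma_r$ with centre $\xi$ and radius $r$ meets $B(z,c\delta)$. It also meets $\bd$, because $\Omega$ is simply connected and $\xi\notin\Omega$. By (\ref{eqn:logh}), the integral of $|\nabla\log h|^2$ over $\Omega\cap B(\xi,2\delta)$ is bounded by a constant. The Schwarz inequality and Fubini's theorem now give one such $r$ for which
\[
\int_{\Gamma_r\cap\Omega}|\nabla\log h|\leq C.
\]

Follow $[y,z]$, pass inside $B(z,c\delta)$ to $\Gamma_r$, and then follow $\Gamma_r$ until it first meets $\bd$. On this path $h\geq2\eta_0$, where $\eta_0=\eta_1e^{-C}/4$. The lemma holds with $\ep_0=\eta_0$.

\medskip
\underbar{Proof of Theorem \ref{thm:plane}}\quad Assume (\ref{eqn:setup}) with $a=0$. If $s\leq1$ then $1/\ep\leq1$, because the resolvent is a contraction. Since $\tau_0(\Omega)\geq1$, we may therefore suppose that $s\geq1$ and $\ep\leq\ep_0$.

Choose $U_0$ as in Lemma \ref{lem:level} with $\eta=\eta_0$. The set $\R^2\setminus\Omega$ is connected; let $F$ be the component of $\R^2\setminus U_0$ containing it. Let $U$ be the component of $\R^2\setminus F$ containing $U_0$. Then $U\subset\Omega$, and $U$ is simply connected because $F$ is closed, connected and unbounded. By Lemma \ref{lem:path}, $F$ contains $\{\rho\leq1/2\}$. Both parts of Lemma \ref{lem:level} thus apply to $U$, and
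\[
\tau_0(\Omega)\geq\lambda(U)T(U)\geq\frac{\eta_0}{192\,\ep}.
\]
This proves the first inequality.

For the second, let $U$ be simply connected with $\lambda(U)\geq4$. The field in Lemma \ref{lem:field} has no curl, so $a=\nabla v$ for a real $v\in W^{1,2}_{\rm loc}(U)$. The functions $e^{\pm iv}$ are bounded and lie in $W^{1,2}(U)$. On $U$ define
\[
u=e^{iv}(H+1+is)^{-1}(e^{-iv}1_U).
\]
Then $\|u\|_\infty\leq K(0)/s$. If $\phi\in V(U)$ is bounded, Lemma \ref{lem:basic} allows us to test the resolvent equation with $e^{-iv}\phi$, and the result is (\ref{eqn:weak}). Lemma \ref{lem:lower} gives $\lambda(U)T(U)\leq9600K(0)^2$.

\section{Regions with a Modulus of Continuity}\label{sect:modulus}

We return to arbitrary dimension and ask how fast $D(t)$ can grow when the boundary is locally a graph. In this section constants may depend on $\Omega$.

\begin{definition}
A {\em modulus} is a continuous, increasing, concave function $\omega$ on $[0,1]$ with $\omega(0)=0$ and $\omega(r)\geq r$. It is of {\em H\"older type} if $r^{-\gamma}\omega(r)$ is non-decreasing for some $\gamma>0$. The region $\Omega$ is of {\em class $\omega$} if near each boundary point, after a rigid motion, it coincides with $\{x_N>g(x')\}$, where
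\[
|g(x')-g(y')|\leq A\,\omega(|x'-y'|)
\]
for some constant $A$. For $0<t\leq1$ we put
\[
\Lambda(t)=1+\log\frac{\omega(t^{1/2})}{t^{1/2}}.
\]
\end{definition}

Since $\omega$ is increasing,
\begin{align}\label{eqn:Lambda}
\Lambda(t')\leq\Lambda(t)+\tfrac12\log(t/t'),\qquad0<t'\leq t.
\end{align}
As $t\to0$, the function $\Lambda(t)$ is of order $\log(1/t)$ for $\omega(r)=r^\gamma$ with $\gamma<1$, and of order $\log\log(1/t)$ for $\omega(r)=r\log(e^2/r)$.

The next two lemmas use a technique of Mason \cite{M}. One sums log--Sobolev inequalities over interior pieces of the region, and absorbs the resulting weight $|\log d|$ by a Hardy inequality. We need a version which is localised at the scale $t^{1/2}$.

\begin{lemma}\label{lem:hardy}
Let $\Omega$ be of class $\omega$, with $\omega$ of H\"older type. For all sufficiently small $\delta>0$ and all $\phi\in W$,
\[
\int_\Omega\log_+(\delta/d)\,|\phi|^2\leq C\big(\delta^2Q(\phi)+\Lambda(\delta^2)\|\phi\|_2^2\big).
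\]
\end{lemma}

\Proof In a boundary chart put $h(x)=x_N-g(x')$. On a smaller neighbourhood the nearest boundary point lies on the graph, so $h\leq d+A\omega(d)$. Where $d\leq\delta$ this gives $h\leq(1+A)\omega(\delta)(d/\delta)^\gamma$, and hence
\[
\gamma\log_+(\delta/d)\leq\log(1+A)+\Lambda(\delta^2)+\log_+(\delta/h).
\]
On almost every vertical line,
\[
\int_0^\delta\log(\delta/h)|\phi|^2\id h\leq\delta\sup_{0<h<\delta}|\phi|^2\leq\int_0^\delta\big(2|\phi|^2+\delta^2|\partial_N\phi|^2\big)\id h.
\]
We integrate in $x'$ and sum over a fixed finite family of such neighbourhoods which covers $\{d\leq\delta\}$ for all small $\delta$.

\medskip
Call $f$ a {\em density} if it is bounded above and below on $\Omega$ by positive constants and $\int f=1$. We extend $f$ by zero outside $\Omega$. Fix $t>0$, let $k$ be the multiple of $\exp(-|x|/t^{1/2})$ with integral one, and put $\tilde f=k*f$. Then $|\nabla\log\tilde f|\leq t^{-1/2}$. Define
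\[
I(f)=\int_\Omega\frac{|\nabla f|^2}{f},\qquad E(f)=\int_\Omega f\log f-\int_{\R^N}\tilde f\log\tilde f.
\]
Jensen's inequality shows that $E(f)\geq0$.

\begin{lemma}\label{lem:lsi}
Under the hypotheses of Lemma \ref{lem:hardy} there exists $c_1\geq1$ such that
\[
E(f)\leq c_1\big(\delta^2I(f)+\Lambda(t)+\log(t/\delta^2)\big)
\]
for all densities $f\in W$, all sufficiently small $t$ and $0<\delta\leq t^{1/2}$.
\end{lemma}

\Proof By subdividing the Whitney cubes, we partition $\Omega$ up to a null set into cubes $P$ whose sides $\ell$ satisfy $c\min(\delta,d(x))\leq\ell\leq\delta$ for $x\in P$. Let $f_P$ be the mean of $f$ on $P$. The log--Sobolev inequality for a cube, which follows from Gross' Gaussian inequality \cite{G} by a Lipschitz change of variables, gives
\[
\int_Pf\log(f/f_P)\leq\ell^2\int_P\frac{|\nabla f|^2}{f}.
\]
Also $f_P\leq C(t^{1/2}/\ell)^N\tilde f(x)$ for $x\in P$. Summing over the cubes,
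\[
\int f\log(f/\tilde f)\leq\delta^2I(f)+\frac N2\log(t/\delta^2)+N\int f\log_+(\delta/d)+C.
\]
The left side differs from $E(f)$ by at most $N$, because $|k*\log\tilde f-\log\tilde f|\leq N$. Now apply Lemma \ref{lem:hardy} to $f^{1/2}$ and use (\ref{eqn:Lambda}).

\medskip
The connection with $D(t)$ is provided by the following inequality, which holds in any bounded region.

\begin{lemma}\label{lem:fisher}
Let $f$ be a density and let $f_r=e^{-Hr}f$. Then
\[
t^2\|Hf_t\|_1^2\leq2\int_{t/2}^tI(f_r)\id r.
\]
\end{lemma}

\Proof Each $f_r$ is a density in $W$. Let $g$ be real with $|g|\leq1$, and put $g_r=e^{-H(t-r)}g$. For $0<r<t$,
\[
\frac{{\rm d}}{{\rm d}r}\int f_rg_r^2=-Q(f_r,g_r^2)+2Q(g_r,f_rg_r)=2\int f_r|\nabla g_r|^2.
\]
Since $0\leq\int f_rg_r^2\leq1$, we have $\int_{t/2}^t\int f_r|\nabla g_r|^2\id r\leq1/2$. Moreover $\langle Hf_t,g\rangle=Q(f_r,g_r)$ for each such $r$. Integrating over $(t/2,t)$ and using the Schwarz inequality,
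\[
\frac t2|\langle Hf_t,g\rangle|\leq\Big(\frac12\int_{t/2}^tI(f_r)\id r\Big)^{1/2}.
\]
We finish by taking the supremum over $g$.

\begin{theorem}\label{thm:upper}
Let $\Omega$ be of class $\omega$, with $\omega$ of H\"older type. Then $D(t)\leq C\Lambda(t)^{1/2}$ for all sufficiently small $t$.
\end{theorem}

\Proof We follow the entropy along the heat flow, in the manner of Nash \cite{N}. Let $f$ be a density, and write $E(r)=E(f_r)$ and $I(r)=I(f_r)$, with $t$ fixed. Then
\begin{align}\label{eqn:entropy}
E'=-I+Q(f_r,k*\log\tilde f_r)\leq-I+(I/t)^{1/2}\leq-\frac I2+\frac1{2t}.
\end{align}

Suppose that $E(r)\geq4c_1\Lambda(t)$. Lemma \ref{lem:lsi} with $\delta^2=te^{-E/4c_1}$ gives $c_1\delta^2I\geq E/2\geq2c_1$. Hence $I\geq2t^{-1}e^{E/4c_1}$, and (\ref{eqn:entropy}) implies
\[
\frac{{\rm d}}{{\rm d}r}e^{-E/4c_1}\geq\frac1{8c_1t}.
\]
In particular $E$ cannot cross the level $4c_1\Lambda(t)$ from below. So either $E(t/2)\leq4c_1\Lambda(t)$, or the last inequality holds on all of $(0,t/2)$ and $E(t/2)\leq4c_1\log(16c_1)$.

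In both cases $E(t/2)\leq C\Lambda(t)$. Integrating (\ref{eqn:entropy}) and using $E(t)\geq0$, we obtain $\int_{t/2}^tI\leq C\Lambda(t)$. Lemma \ref{lem:fisher} now gives the required bound for densities. It extends to all of $L^1$ by approximation and linearity.

\section{Two Examples}\label{sect:examples}

Our examples show that holomorphy on $L^1$ neither implies nor follows from boundedness of the heat kernel. We write $(x,y)$ for points of the plane.

\subsection{Combs}

Let $I_k$ be disjoint open subintervals of $(0,1)$, let $0<\ell_k\leq1$, and put
\[
\Omega=(0,1)^2\cup\bigcup_k\big(I_k\times(-\ell_k,0]\big).
\]
If infinitely many $\ell_k$ equal one, the restrictions of $\sin(\pi y/2)$ to those teeth show that the resolvent of $H$ is not compact. The heat kernel is then unbounded for every $t>0$.

\begin{theorem}
For every such comb $\tau(\Omega)$ is bounded by an absolute constant. In particular $e^{-Ht}$ is holomorphic on $L^1(\Omega)$.
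\end{theorem}

\Proof Fix $U$ and put $w=G_U1$, $\lambda=\lambda(U)$ and $T=T(U)$. By Lemma \ref{lem:basic}, $Q(w,\phi)\leq\int\phi$ for all bounded $\phi\geq0$ in $W$.

Let $0<r<1/2$, and let $z=(x,y)\in\Omega$ satisfy $|y|>r$. Let $R$ be the square or tooth containing $z$. Let $P$ and $P'$ be the intersections of $R$ with the squares of centre $z$ and sides $2r$ and $r$, so that $|P|\leq4|P'|$. Choose a cut-off $0\leq\chi\leq1$ on $\Omega$ which vanishes outside $P$, equals one on $P'$ and satisfies $|\nabla\chi|\leq C/r$. Testing the equation for $w$ with $\chi^2w$ gives
\[
\lambda\int\chi^2w^2\leq\int\big(\chi^2w+|\nabla\chi|^2w^2\big)\leq|P|(T+CT^2/r^2).
\]
Repeated even reflection in the sides of $R$ that lie in $\bd$ extends $w$ to a function satisfying $-\Delta w\leq1$ on $B(z,r/2)$. Its mean over this disc is at most a constant times the mean of $w$ over $P'$. The mean value inequality therefore gives, for almost every such $z$,
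\[
w(z)\leq c_2(T/\lambda)^{1/2}+\frac{c_2T}{r\lambda^{1/2}}+r^2,
\]
with $c_2$ absolute.

Take $r=4c_2\lambda^{-1/2}$. If $r\geq1/2$ then $\lambda T\leq64c_2^2$ and we are done. Otherwise we have shown that $w\leq\beta:=T/2+C/\lambda$ on $\{|y|>r\}$.

Let $\Psi(y)=2r^2-(y+r)^2/2$ for $|y|\leq r$, and extend $\Psi$ continuously by constants. The function $\phi=(w-\beta-\Psi)_+$ vanishes for $|y|>r$. Each vertical section of $\Omega$ is an interval $(y_0,1)$ with $y_0\leq0$. Since $\Psi'\leq0$ and $\Psi''=-1$ on $(-r,r)$, integration by parts along these sections gives $Q(\Psi,\phi)\geq\int\phi$. Hence $Q(\phi)\leq0$, and so $\phi=0$. Thus $T\leq\beta+2r^2$, which bounds $\lambda T$.

\subsection{A Region with Small Horns}

Let $\omega$ be any modulus for which $\omega(r)/r$ is unbounded. We attach to a rectangle a sequence of shrinking copies of longer and longer pieces of an exponential horn. For the $L^p$ spectrum of infinite horns see \cite{K}.

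Put
\[
r_k=2^{-k},\qquad t_k=r_k^2,\qquad n_k=\Lambda(t_k),\qquad b_k=n_k^{1/2}/r_k.
\]
Then $n_k\to\infty$, and we use only those $k$ for which $n_k>40$. Define
\[
g_k(x)=b_k^{-1}\max\big\{\log|\sin b_k(x-r_k)|,\,-n_k\big\}
\]
if $|x-r_k|\leq\pi/(2b_k)$, and $g_k(x)=0$ otherwise. These functions have disjoint supports. We set $g=\sum_kg_k$ and
\[
\Omega=\{(x,y):|x|<1,\ g(x)<y<1\}.
\]
This region is simply connected, and its boundary is locally Lipschitz except at the origin.

\begin{lemma}
The region $\Omega$ is of class $\omega$.
\end{lemma}

\Proof The function $g_k$ has Lipschitz constant at most $e^{n_k}=e\,\omega(r_k)/r_k$. Its oscillation is $n_k^{1/2}r_k\leq e\,\omega(r_k)$. We use the first bound and concavity when $|x-x'|\leq r_k$, and the second bound otherwise. This gives $|g_k(x)-g_k(x')|\leq e\,\omega(|x-x'|)$. At most two terms contribute to $g(x)-g(x')$.

\begin{lemma}\label{lem:quasi}
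Let $1\leq p\leq\infty$, let $\kappa=-1/p+i\xi$ with $-1\leq\xi\leq1$, and put $\zeta=-\kappa-\kappa^2$. For each $k$ there is a non-zero $F_k\in{\rm Dom}(H)$, with $F_k$ and $HF_k$ bounded, such that
\[
\|(H-b_k^2\zeta)F_k\|_p\leq c_3\frac{b_k^2}{n_k}\|F_k\|_p,
\]
where $c_3$ is an absolute constant.
\end{lemma}

\Proof We drop the index $k$ and translate the horn to $x=0$. Consider
\[
S=\{(x,y):|bx|<\pi/2,\ |\sin bx|<e^{by},\ -n<by<-n/4\}\subset\Omega
\]
and the function $\sigma=by-\log\cos bx$. We have $\nabla\sigma=b(\tan bx,1)$. This is orthogonal to the normal $(-\cot bx,1)$ on the curved sides of $S$, which lie in $\bd$. Moreover, on $S$,
\[
\Delta\sigma=|\nabla\sigma|^2=b^2\sec^2bx=b^2\big(1+O(e^{-n/2})\big),\qquad0\leq\sigma-by\leq1.
\]

Fix $\chi\in C_c^\infty(-3/4,-1/2)$ with $0\leq\chi\leq1$ and $\chi=1$ on some interval. Put $F=e^{\kappa\sigma}\chi(\sigma/n)$ on $S$ and $F=0$ elsewhere. Then $F$ vanishes near the two ends of $S$ and satisfies the Neumann condition on its sides. Green's formula shows that $F\in{\rm Dom}(H)$ and
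\[
HF=-b^2\sec^2(bx)\,e^{\kappa\sigma}\Big((\kappa^2+\kappa)\chi+\frac{2\kappa+1}{n}\chi'+\frac1{n^2}\chi''\Big)
\]
on $S$. Therefore
\[
|HF-b^2\zeta F|\leq Cb^2n^{-1}e^{-\sigma/p}1_S.
\]
The width of $S$ at height $y$ is comparable to $b^{-1}e^{by}$. So the $L^p$ norms of $F$ and of $e^{-\sigma/p}1_S$ are both comparable to $(n/b^2)^{1/p}$, and the lemma follows.

\subsection{Failure of Holomorphy}

\begin{theorem}\label{thm:horn}
Let $N\geq2$ and let $\omega$ be a modulus for which $\omega(r)/r$ is unbounded. There is a bounded region of class $\omega$ in $\R^N$ with the following properties.
\begin{enumerate}
\item For some $c>0$ and all sufficiently small $t$ we have $D(t)\geq c\Lambda(t)^{1/2}$. In particular $e^{-Ht}$ is not holomorphic on $L^1$.
\item For every $1<p<\infty$ the angle of holomorphy on $L^p$ is exactly $\arccos|1-2/p|$.
\end{enumerate}
\end{theorem}

\Proof For $N=2$ we use the region above. For $N>2$ we take its product with a cube. This is again of class $\omega$, as one sees by using a diagonal direction along the edges. Lemma \ref{lem:quasi} remains valid with functions independent of the new variables.

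Apply that lemma with $p=\infty$ and $\xi=n_k^{-1/2}$, and normalise so that $\|F_k\|_\infty=1$. Then $HF_k=z_kF_k+R_k$, where
\[
z_k=(1-in_k^{1/2})/t_k,\qquad\|R_k\|_\infty\leq c_3/t_k.
\]
Duhamel's formula gives $\|e^{-Ht}F_k-e^{-z_kt}F_k\|_\infty\leq c_3t/t_k$. Put $\theta=1/(4+4c_3)$. For $t\leq\theta t_k$ it follows that $\|e^{-Ht}F_k\|_\infty\geq3/4$. Hence, for large $k$,
\[
\|He^{-Ht}F_k\|_\infty\geq\frac34|z_k|-\frac{c_3}{t_k}\geq\frac{n_k^{1/2}}{2t_k}.
\]
If $\theta t_{k+1}\leq t\leq\theta t_k$ we conclude that $D(t)\geq\theta n_k^{1/2}/8$, while $\Lambda(t)\leq n_k+C$ by (\ref{eqn:Lambda}). This proves the first statement.

The angle on $L^p$ is at least $\arccos|1-2/p|$ for every symmetric Markov semigroup \cite{LP}. For the reverse inequality let $p\ne2$, let $p'$ be the conjugate exponent and take $\xi=(pp')^{-1/2}$. Then
\[
\zeta=2\xi^2+i\xi(2/p-1),\qquad|\zeta|=\xi,\qquad|\arg\zeta|=\arcsin|1-2/p|.
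\]
A larger angle would imply $|z|\,\|F\|_p\leq C\|(H-z)F\|_p$ for all large $z$ on the ray through $\zeta$ and all $F$ in the $L^p$ domain of $H$. Taking $z=b_k^2\zeta$ and $F=F_k$ contradicts Lemma \ref{lem:quasi} as $k\to\infty$.

\medskip
If $\omega(r)/r$ is bounded, every region of class $\omega$ is Lipschitz, and Theorem \ref{thm:upper} with the modulus $r$ recovers the known holomorphy. Combining this with Theorem \ref{thm:horn} gives our last result.

\begin{corollary}\label{cor:lip}
Let $N\geq2$ and let $\omega$ be a modulus. The Neumann heat semigroup is holomorphic on $L^1$ for every bounded region of class $\omega$ if and only if $\omega(r)=O(r)$. For each $0<\gamma<1$, every bounded region with $C^{0,\gamma}$ boundary satisfies
\[
\|He^{-Ht}\|_{1\to1}\leq Ct^{-1}(\log1/t)^{1/2}
\]
for small $t$, and for some such region the reverse inequality holds with another positive constant.
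\end{corollary}

\end{document}
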